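\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} \ {\sl #2} \ }
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}

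\title[Selection of droplets and failure of equipartition]{Selection of droplets and failure of mass equipartition in the liquid drop model with background potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{49Q20, 49Q10, 49J45}
\keywords{liquid drop model, background potential, generalized minimizer, equipartition of mass, $\Gamma$-convergence}

\begin{document}

\begin{abstract}
Under a long-range attraction of small weight $Z$, a large liquid drop with Riesz repulsion breaks into distant droplets. Alama, Bronsard, Choksi and Topaloglu described the limit $Z\to0$ and conjectured that the limiting droplets have equal masses. We disprove this conjecture in every sufficiently large dimension. For all dimensions, exponents and masses, we sharpen their theorem by a selection principle for the limiting droplets, extend it to almost minimizers, and find the form of the second-order $\Gamma$-limits. When free minimizers are balls, we obtain all terms of the energy expansion down to the droplet interaction, with rates for the masses and shapes.
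\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$ and $0<p<s<d$. For $Z\geq 0$ and $M>0$ we study the problem
\[
e_Z(M):=\inf\{\E_Z(\Om)\colon \Om\subset\R^d,\ |\Om|=M\},
\]
where
\begin{gather*}
\E_Z(\Om):=\Per(\Om)+\D(\Om,\Om)-Z\,\V(\Om),\\
\D(E,F):=\int_E\int_F\frac{dx\,dy}{|x-y|^s},\qquad \V(E):=\int_E\frac{dx}{|x|^p}.
\end{gather*}
Sets are identified up to null sets. The case $d=3$, $s=1$, $Z=0$ is Gamow's model of the nucleus. For $Z=0$ mass may escape to infinity, and the natural notion of solution is the following one, due to Kn\"upfer, Muratov and Novaga \cite{KMN}.

\begin{definition}
A \emph{generalized minimizer} of mass $M$ is a finite family $\ul E=(E^0,\dots,E^N)$, $N\geq0$, of sets with masses $m^i=|E^i|>0$ such that $\sum_i m^i=M$ and $\sum_i\E_0(E^i)=e_0(M)$.
\end{definition}

Alama, Bronsard, Choksi and Topaloglu \cite{ABCT} proved that $e_Z(M)$ is attained whenever $Z>0$. Set
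\[
\eps:=Z^{1/(s-p)}.
\]
Their main result \cite[Theorem 2]{ABCT} says that, along subsequences $Z\to0$, minimizers split into the components of some generalized minimizer. The positions of the droplets, multiplied by $\eps$, converge to a minimizer of
\[
\FF_{\ul m}(y):=I_{\ul m}(y)-J_{\ul m}(y):=\sum_{i\neq j}\frac{m^im^j}{|y_i-y_j|^s}-\sum_{i=1}^N\frac{m^i}{|y_i|^p}
\]
over the set $\Sigma_N$ of all $y=(y_0,\dots,y_N)$ with distinct $y_i\in\R^d$ and $y_0=0$. We write $\mu_{\ul m}$ for the minimum value. The theorem does not say which generalized minimizer appears. Its authors conjectured that the masses $m^i$ are always equal, whether or not the droplets are round. They also asked for a second-order $\Gamma$-limit, and left open the error made when the energy is expanded in terms of the limiting droplets.

Progress since then has come from the classification of free minimizers. Consider the property
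\begin{equation}\label{H}\tag{H}
\text{every minimizer of $\E_0$, of any mass, is a ball.}
\end{equation}
It holds for $s<\bar s(d)$ by Bonacini and Cristoferi \cite[Theorem 2.11]{BC}, and equipartition was stated in this range in \cite[Theorem 5]{ABCT}. Recent preprints establish \eqref{H} for $(d,s)=(3,1)$ (Chodosh and Gianocca \cite{CG}), for $(d,s)=(2,1)$ (Luo and Wei \cite{LW}), and for $d=3$ and all $s$ (Deng and Luo \cite{DL}). For $(d,s)=(3,1)$ equipartition was proved by Luo and Shi, as reported in \cite{DHL}. In that same case Deng, Hu and Luo \cite[Corollary 1.4]{DHL} determined the number of droplets as $Z\to0$, and showed that one of them becomes centered at the origin.

Our first result is that the conjecture is false in general.

\begin{theorem}\label{thm:unequal}
For every integer $k\geq2$ there is $d_k$ with the following property. If $d\geq d_k$, there is a nonempty open interval of exponents $s\in(0,3\log_2d)$, and for each such $s$ a nonempty open interval of masses $M$, for which every generalized minimizer of mass $M$ satisfies:
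\begin{enumerate}
\item[(i)] it has exactly $k$ components;
\item[(ii)] its lightest component is a ball;
\item[(iii)] its heaviest component is strictly heavier, and is not a ball.
\end{enumerate}
In particular, for every $p\in(0,s)$, every limit of minimizers of $\E_Z$ as $Z\to0$ contains droplets of different masses.
\end{theorem}

So the droplets need not be interchangeable, and we need a rule to decide which one sits at the origin. Let
\[
W:=\sup\{\V(E^0)\colon \ul E\text{ is a generalized minimizer of mass }M\},
\]
and call a generalized minimizer \emph{selected} if $\V(E^0)=W$. Two families are \emph{equivalent} if they differ by an orthogonal transformation of $E^0$, isometries of $E^1,\dots,E^N$, and a permutation of $E^1,\dots,E^N$.

Let $X$ be the disjoint union over $N\geq0$ of the spaces of pairs $(\ul F,y)$, where $y\in\Sigma_N$ and $\ul F=(F^0,\dots,F^N)$ consists of sets of positive measure and total mass $M$. Convergence in $X$ means convergence of $y$ and $L^1(\R^d)$ convergence of each $F^i$. Put
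\[
\Om_\eps(\ul F,y):=\bigcup_{i=0}^N\Big(F^i+\frac{y_i}{\eps}\Big),\qquad
\GG_Z(\ul F,y):=\frac{\E_Z(\Om_\eps(\ul F,y))-e_Z(M)}{\eps^s},
\]
with $\GG_Z:=+\infty$ if the union is not disjoint. The next theorem assumes nothing about the shape of free minimizers.

\begin{theorem}\label{thm:limit}
Let $d\geq2$, $0<p<s<d$ and $M>0$.
\begin{enumerate}
\item[(i)] Selected generalized minimizers exist, and $e_Z(M)=e_0(M)-WZ+o(Z)$.
\item[(ii)] Let $Z_n\to0$, $|\Om_n|=M$ and $\E_{Z_n}(\Om_n)\leq e_{Z_n}(M)+o(\eps_n^s)$. Along a subsequence, $\Om_n=\Om_{\eps_n}(\ul F_n,y_n)$ with $(\ul F_n,y_n)\to(\ul E,y)$ in $X$, where $\ul E$ is selected and $y$ minimizes $\FF_{\ul m}$. If the $\Om_n$ are minimizers, the sets $F^i_n$ may be taken inside a fixed ball.
\item[(iii)] Every sequence $Z_n\to0$ has a subsequence along which $\GG_{Z_n}$ $\Gamma$-converges in $X$. Every such limit has the form
\[
\GG(\ul E,y)=\FF_{\ul m}(y)-\mu_{\ul m}+c(\ul E),
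\]
where $c$ is constant on equivalence classes, $\min c=0$, and $c(\ul E)=+\infty$ unless $\ul E$ is selected. If the selected generalized minimizer is unique up to equivalence, then the whole family $\GG_Z$ $\Gamma$-converges, and $c=0$ on the selected class.
\end{enumerate}
\end{theorem}

As anticipated in \cite{ABCT}, the $\Gamma$-limit produces local minimizers.

\begin{corollary}\label{cor:local}
Suppose that the selected generalized minimizer $\ul E$ is unique up to equivalence, with $N\geq1$. Let $U\Subset\Sigma_N$ be open, with $\inf_U\FF_{\ul m}<\min_{\partial U}\FF_{\ul m}$. For all small $Z>0$, $\E_Z$ has an $L^1$-local minimizer of mass $M$ of the form $\Om_\eps(\ul F_Z,y_Z)$, with $y_Z\in U$. Along subsequences, $\ul F_Z$ converges to a family equivalent to $\ul E$.
\end{corollary}

Under \eqref{H} everything can be made explicit. For the ball of mass $t$ centered at the origin, let
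\[
f(t)=a_1t^{1-1/d}+a_2t^{2-s/d}\qquad\text{and}\qquad w(t)=a_3t^{1-p/d}
\]
be the values of $\E_0$ and $\V$. Set $\gamma:=(d+1-s)/d$, $M_0:=0$, and
\begin{equation}\label{Mk}
M_k:=\left(\frac{a_1}{a_2}\cdot\frac{(k+1)^{1/d}-k^{1/d}}{k^{s/d-1}-(k+1)^{s/d-1}}\right)^{1/\gamma},\qquad k\geq1 .
\end{equation}
If \eqref{H} holds and $M\leq M_1$, the centered ball minimizes both $\E_0$ (Lemma~\ref{lem:balls}) and $-\V$. Only larger masses are therefore of interest.

\begin{theorem}\label{thm:balls}
Assume \eqref{H}. Let $M_{k-1}<M\leq M_k$ with $k=N+1\geq2$, and let $m=M/k$. The selected generalized minimizer is unique up to equivalence: it consists of $k$ balls of mass $m$, with $E^0$ centered at the origin. The equation
\[
f'(t)-Zw'(t)=f'\Big(\frac{M-t}{N}\Big),\qquad t(0)=m,
\]
defines a real analytic function $t(Z)$ near $Z=0$, and
\begin{equation}\label{expansion}
e_Z(M)=\Phi(Z)+\mu_{(m,\dots,m)}\,\eps^s+O\big(\eps^s(Z+\eps^2)\big),
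\end{equation}
where $\Phi$ is the real analytic function
\begin{align*}
\Phi(Z)&:=f(t(Z))+Nf\Big(\frac{M-t(Z)}N\Big)-Zw(t(Z))\\
&\phantom{:}=e_0(M)-w(m)Z-\frac{N\,w'(m)^2}{2k\,f''(m)}\,Z^2+O(Z^3).
\end{align*}
For small $Z$, every minimizer is a union of pieces $\Om^0,\dots,\Om^N$ of bounded diameter. If $B^i$ is the ball with the same mass $t_i$ and barycenter $z_i$ as $\Om^i$, then
\begin{equation}\label{rates}
\begin{gathered}
|\Om^i\triangle B^i|\leq C\eps^{s+2},\qquad |z_0|\leq C\eps^{p+1},\\
|t_0-t(Z)|+\sum_{i=1}^N\Big|t_i-\frac{M-t(Z)}N\Big|\leq C\eps^s .
\end{gathered}
\end{equation}
\end{theorem}

In this setting the expansion $e_Z(M)=e_0(M)-Z\V(E^0)+\mu_{\ul m}\eps^s+o(\eps^s)$, contemplated in \cite[Remark 12]{ABCT}, is thus correct if and only if $p<s/2$. The term of order $Z^2$ comes from a transfer of mass to the central droplet.

Theorem~\ref{thm:limit} is proved in Section~\ref{sec:limit}, where a truncation argument replaces the regularity theory used in \cite{ABCT}. Theorem~\ref{thm:balls} is proved in Section~\ref{sec:balls}, and Theorem~\ref{thm:unequal} in Section~\ref{sec:unequal}. The idea of the last proof is that $e_0$ has a concave corner at the mass $m_c$ where the ball stops being optimal, so that two droplets of mass $m_c$ gain by exchanging mass. We tune $s$ so that $m_c$ is close to the mass at which a ball has the least energy per unit mass. The main work is to show that a total mass $km_c$ does split into $k$ droplets. The general nonexistence theorem of \cite{FN} requires $s\leq2$ and does not suffice. We combine Brendle's logarithmic Sobolev inequality \cite{Br} with the second variation instead.

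We do not compute $d_k$, and the mass ratios in our examples tend to $1$ as $d\to\infty$. We do not decide equipartition in low dimensions when \eqref{H} is unknown.

\section{Selection and the limit $Z\to0$}\label{sec:limit}

We use the following known facts. The function $e_0$ is subadditive, so each component of a generalized minimizer minimizes $\E_0$ at its own mass. Such minimizers are bounded \cite[Lemma 4.1]{KM}. By \cite[Corollary 4 and Lemma 6]{ABCT}, every minimizing sequence for $e_0(M)$ has a subsequence satisfying
\begin{equation}\label{split}
\Big|\Om_n\triangle\bigcup_{i=0}^N(E^i+x_n^i)\Big|\to0,\qquad |x_n^i-x_n^j|\to\infty\quad(i\neq j),
\end{equation}
for a generalized minimizer $\ul E$ and points $x^i_n$. Finally, $\V(F)\leq w(|F|)$, with equality only for the centered ball. Hence $\V$ is continuous in $L^1$, and $\V(F+x)\to0$ as $|x|\to\infty$ if $|F|<\infty$.

The first lemma is a version of the classical truncation argument (compare \cite[Lemma 29.12]{Maggi} and \cite{KM}). It matters that its conclusion has no error term.

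\begin{lemma}\label{lem:clean}
Let $Z_n\to0$ and let $\Om_n$ have mass $M$ and bounded perimeters. Assume \eqref{split}, with $x^0_n=0$ and $E^i\subset B_R$. For large $n$ there are sets $\tilde F_n^i\subset B_{R+2}$ of total mass $M$, with $\tilde F^i_n\to E^i$ in $L^1$, such that $\tilde\Om_n:=\bigcup_i(\tilde F_n^i+x_n^i)$ satisfies
\[
\E_{Z_n}(\tilde\Om_n)\leq\E_{Z_n}(\Om_n).
\]
The inequality is strict unless $\tilde\Om_n=\Om_n$.
\end{lemma}

\begin{proof}
Let $U_r:=\bigcup_iB_r(x^i_n)$ and $u(r):=|\Om_n\setminus U_r|$, so that $u(R)\to0$. If $u(R+1)=0$, take $\tilde\Om_n=\Om_n$. Otherwise,
\[
\int_R^{R+1}|u'|\,u^{1/d-1}\,dr\leq d\,u(R)^{1/d}=o(1).
\]
We may therefore choose $r\in(R,R+1)$ with $|u'(r)|\leq o(1)\,u(r)^{1-1/d}$ and
\[
\Per(\Om_n\cap U_r)+\Per(\Om_n\setminus U_r)=\Per(\Om_n)+2|u'(r)|.
\]
Write $u=u(r)>0$. By the isoperimetric inequality, deleting $\Om_n\setminus U_r$ lowers the perimeter by at least $cu^{1-1/d}$. It lowers $\D$, and it raises $-Z_n\V$ by at most $Z_nR^{-p}u$.

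Now dilate each remaining piece about $x_n^i$ by the factor $(M/(M-u))^{1/d}=1+O(u)$. The perimeters, the self-energies and the attraction of the central piece are homogeneous, so they change by $O(u)$. The other terms also change by $O(u)$, since their kernels are uniformly bounded and Lipschitz on the sets involved. The total change is at most $-cu^{1-1/d}+Cu<0$.
\end{proof}

Suppose that sets $F^i_n$ lie in a fixed ball, that $|F^i_n|\to m^i>0$, and that the mutual distances of the points of $y_n/\eps_n$ diverge. Since $Z\eps^p=\eps^s$, we then have
\begin{multline}\label{decouple}
\E_{Z_n}(\Om_{\eps_n}(\ul F_n,y_n))=\sum_{i=0}^N\E_0(F_n^i)-Z_n\V(F^0_n)\\
+\eps_n^s\big[(1+o(1))I_{\ul m}(y_n)-(1+o(1))J_{\ul m}(y_n)\big].
\end{multline}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We prove the three assertions in turn.

\step{1}{Selection.}
Sending $E^1,\dots,E^N$ to infinity shows that $e_Z(M)\leq e_0(M)-ZW$, and clearly $0<W\leq w(M)$. Suppose that $|\Om_n|=M$ and $\E_{Z_n}(\Om_n)\leq e_{Z_n}(M)+o(Z_n)$. Since $\E_0(\Om_n)\geq e_0(M)$, we obtain
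\begin{equation}\label{first}
\E_0(\Om_n)\to e_0(M),\qquad \liminf_{n\to\infty}\V(\Om_n)\geq W .
\end{equation}
Pass to a subsequence satisfying \eqref{split} along which each $x_n^i$ converges or tends to infinity. As $W>0$, exactly one of them converges. After relabeling and translating that component, we may take $x^0_n=0$. Then $\V(\Om_n)\to\V(E^0)$, so $\V(E^0)=W$ and $\E_{Z_n}(\Om_n)\geq e_0(M)-Z_n(W+o(1))$. This proves (i).

\step{2}{Positions.}
Since $\eps^s=o(Z)$, Step 1 applies to the sequence in (ii). Put $y_n:=\eps_n(x_n^0,\dots,x_n^N)$ and take $\ul{\tilde F}_n$ from Lemma~\ref{lem:clean}. For fixed $y'\in\Sigma_N$, compare $\tilde\Om_n$ with $\Om_{\eps_n}(\ul{\tilde F}_n,y')$. The first two terms on the right of \eqref{decouple} cancel exactly, and so
\[
(1+o(1))I_{\ul m}(y_n)-(1+o(1))J_{\ul m}(y_n)\leq\FF_{\ul m}(y')+o(1).
\]
The inequality $r^{-p}\leq m^0r^{-s}+C$ gives $J_{\ul m}\leq\frac12I_{\ul m}+C$. Thus $I_{\ul m}(y_n)$ and $J_{\ul m}(y_n)$ are bounded. Hence $y_n$ is a minimizing sequence for $\FF_{\ul m}$, and its points stay apart.

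They also stay bounded, by the argument of \cite[Proposition 8]{ABCT}. Indeed, if some points escaped, $\inf\FF_{\ul m}$ would be at least the energy of the limit of the others. Adding the missing points to that limit, at distance $r$ in distinct directions, changes its energy by at most $Cr^{-s}-cr^{-p}$. This is negative for large $r$, a contradiction.

So a subsequence of $y_n$ converges to a minimizer. Take $F^i_n:=(\Om_n-x^i_n)\cap B_R$ for $i\geq1$, and let $F^0_n$ be the rest of $\Om_n$. For minimizers, Lemma~\ref{lem:clean} gives $\Om_n=\tilde\Om_n$, and we take $\ul F_n=\ul{\tilde F}_n$ instead. This proves (ii).

\step{3}{The $\Gamma$-limits.}
The space $X$ is separable and metrizable, so $\Gamma$-convergent subsequences exist \cite[Theorem 8.5]{DM}. Let $\GG$ be a limit and suppose that $\GG(\ul E,y)<\infty$. The sets $\Om_n$ given by a recovery sequence satisfy \eqref{split} and \eqref{first}. Lower semicontinuity in large balls around the points $x_n^i$ gives $\sum_i\E_0(E^i)\leq e_0(M)$. Also $\V(\Om_n)\to\V(E^0)$. Hence $\ul E$ is a selected generalized minimizer.

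By Lemma~\ref{lem:clean}, we may take the sets $F^i_n$ of the recovery sequence inside a fixed ball. Let $\ul E'$ be equivalent to $\ul E$, with masses $\ul m'$, and let $y'\in\Sigma_N$. Apply the same isometries and permutation to $\ul F_n$, and place the pieces at $y'/\eps_n$. By \eqref{decouple},
\[
\GG(\ul E',y')-\FF_{\ul m'}(y')\leq\GG(\ul E,y)-\FF_{\ul m}(y).
\]
Exchanging the two pairs gives equality, so $\GG$ has the stated form. We have $c\geq0$ because $\GG\geq0$. Applying (ii) to minimizers shows that $c$ vanishes somewhere. If there is only one selected class, these properties determine $\GG$, and the whole family converges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
We follow the scheme of Kohn and Sternberg \cite{KS}. Let $E^i\subset B_R$. Choose $\eta>0$ smaller than every $m^i$ and every nonzero $|m^i-m^j|$. Let $\mathcal A$ consist of the pairs $(\ul F,y)\in X$ with $y\in\overline U$, $F^i\subset B_{R+2}$ and $||F^i|-m^i|\leq\eta$. For small $Z$ the direct method gives a minimizer $(\ul F_Z,y_Z)$ of $\GG_Z$ on $\mathcal A$. Recovery sequences, truncated by Lemma~\ref{lem:clean}, show that
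\[
\limsup_{Z\to0}\min_{\mathcal A}\GG_Z\leq\inf_U\FF_{\ul m}-\mu_{\ul m}.
\]
By $BV$ compactness and Theorem~\ref{thm:limit}(iii), any sequence of these minimizers with $Z_n\to0$ has a subsequence converging to some $(\ul E',y)$, with $\ul E'$ equivalent to $\ul E$. The choice of $\eta$ gives $\ul m'=\ul m$, and then $y\in U$.

Suppose that the corresponding sets $\Om_n$ were not local minimizers. There would be sets $\Om_n'$ of mass $M$ and smaller energy with $|\Om_n'\triangle\Om_n|\to0$. Choose $b_i$, with $b_0=0$, so that $(E')^i\subset B_R(b_i)$. Lemma~\ref{lem:clean}, applied with the centers shifted by $b_i$, turns $\Om'_n$ into an element of $\mathcal A$ with smaller energy than $\Om_n$. This is a contradiction.
\end{proof}

\section{Spherical droplets}\label{sec:balls}

We begin with optimal partitions into balls. The two-ball comparison below is a variant of those in \cite{FN} and \cite[Lemma 2.2]{DL}.

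\begin{lemma}\label{lem:balls}
The sequence $M_k$ increases strictly to infinity. Assume \eqref{H}, and let $M_{k-1}<M\leq M_k$. The generalized minimizers of mass $M$ are the families of $k$ equal balls and, if $M=M_k$, also those of $k+1$ equal balls. If $k\geq2$, then $m=M/k$ satisfies $f''(m)>0$ and $m<M_1$.
\end{lemma}

\begin{proof}
Let $a=1-1/d$ and $b=2-s/d$. For $t\in(0,\frac12]$ put
\[
T_q(t):=t^q+(1-t)^q,\qquad u_q:=\frac{T_q-1}{2^{1-q}-1},\qquad h:=u_a-u_b .
\]
Then $h(0)=h(\frac12)=h'(\frac12)=0$, and $h''=-c_aT_{a-2}+c_bT_{b-2}$ with $c_a,c_b>0$. For $q>0$ and $t<\frac12$,
\[
-(\log T_{-q})'=q\Big(\frac{\vartheta}{t}-\frac{1-\vartheta}{1-t}\Big),\qquad \vartheta:=\frac{t^{-q}}{T_{-q}(t)}>\frac12 .
\]
This increases strictly with $q$, because $\vartheta$ does. So $T_{a-2}/T_{b-2}$ decreases strictly from $+\infty$, and $h''$ changes sign at most once, from negative to positive. The boundary values of $h$ force a change of sign. Consequently $h>0$ on $(0,\frac12)$ and $h''(\frac12)>0$.

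For $x>0$ we have the identity
\begin{equation}\label{twoballs}
f(tx)+f((1-t)x)=(1-u_b)f(x)+2u_bf(x/2)+a_1x^a(2^{1-a}-1)h .
\end{equation}
As $0\leq u_b\leq1$, two unequal balls cost more than either one ball or two equal balls. Under \eqref{H}, generalized minimizers therefore consist of equal balls. Now $kf(M/k)$ is strictly convex in $\log k$, and it is smaller than $(k+1)f(M/(k+1))$ exactly when $M<M_k$. Together with \eqref{Mk}, this proves the first two assertions.

Let $k\geq2$, so that $2f(m)\leq f(2m)$. Differentiate \eqref{twoballs} twice at $t=\frac12$, with $x=2m$. Since $u_b''<0$ and $h''(\frac12)>0$, we get $f''(m)>0$. If $m\geq M_1$, we could halve one of the balls without raising the energy. This would give a generalized minimizer with unequal balls, so $m<M_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
Since $w$ is increasing, Lemma~\ref{lem:balls} identifies the selected class. On the hyperplane $\sum_i t_i=M$, the function
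\[
g_Z(\ul t):=\sum_{i=0}^Nf(t_i)-Zw(t_0)
\]
is uniformly convex near $\ul m=(m,\dots,m)$ for small $Z$. By the analytic implicit function theorem, its minimum there is $\Phi(Z)$, attained at
\[
\ul t^*=\Big(t(Z),\frac{M-t(Z)}N,\dots,\frac{M-t(Z)}N\Big).
\]
The Taylor expansion of $\Phi$ follows from $\Phi'(Z)=-w(t(Z))$ and $t'(0)=Nw'(m)/(kf''(m))$.

It suffices to prove the estimates along a subsequence of an arbitrary sequence of minimizers $\Om$ with $Z\to0$. Theorem~\ref{thm:limit}(ii) provides the pieces $\Om^i$. It shows that $\ul t\to\ul m$, that $z_0\to0$, that $\eps\ul z$ converges in $\R^{d(N+1)}$ to a point of $\Sigma_N$, and that
\[
\delta:=\sum_i|\Om^i\triangle B^i|\to0 .
\]

\step{1}{Replacing the droplets by balls.}
The ball of mass $M_1$ minimizes $\E_0$. By scaling,
\[
\E_0(\Om^i)-\E_0(B^i)\geq\big(1-(t_i/M_1)^\gamma\big)\big(\Per\Om^i-\Per B^i\big)\geq c\,|\Om^i\triangle B^i|^2 .
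\]
The last step uses $m<M_1$ and the quantitative isoperimetric inequality \cite{FMP}. That inequality involves an optimally placed ball $B'$. Since $\Om^i$ has bounded diameter, the center of $B'$ is within $C|\Om^i\triangle B'|$ of $z_i$, so $B^i$ may be used instead.

The function $\chi_{\Om^i}-\chi_{B^i}$ is orthogonal to affine functions. By Taylor's formula, replacing the droplets by balls changes each mutual interaction, and each term $Z\V(\Om^i)$ with $i\geq1$, by $O(\eps^{s+2}\delta)$.

For the central droplet write $B^0=B_r(z_0)$ and $\xi=x-z_0$, and let
\[
\zeta(x):=|x|^{-p}-r^{-p}+p\,r^{-p-2}\,z_0\cdot\xi .
\]
For small $z_0$ we have $\zeta>0$ when $|\xi|<r/2$. When $r/2\leq|\xi|\leq C$,
\[
\zeta=(|\xi|^{-p}-r^{-p})(1+O(|z_0|))+O(|z_0|^2).
\]
Thus $\zeta\geq-C|z_0|^2$ in $B^0$, and $\zeta\leq C|z_0|^2$ in $\Om^0\setminus B^0$. It follows that
\[
\V(\Om^0)-\V(B^0)=\int\zeta\,(\chi_{\Om^0}-\chi_{B^0})\leq C|z_0|^2\delta .
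\]
With $\mathcal B(\ul t,\ul z):=\E_Z(\bigcup_iB^i)$, we have shown that
\begin{equation}\label{reduce}
e_Z(M)\geq\mathcal B(\ul t,\ul z)+c\delta^2-C(\eps^{s+2}+Z|z_0|^2)\,\delta .
\end{equation}

\step{2}{The finite dimensional problem.}
Write
\[
\mathcal B(\ul t,\ul z)=g_Z(\ul t)+Z\psi(t_0,z_0)+T(\ul t,\ul z),
\]
where $\psi:=w(t_0)-\V(B^0)$ and $T:=\sum_{i\neq j}\D(B^i,B^j)-Z\sum_{i\geq1}\V(B^i)$. The function $\psi$ is smooth near $(m,0)$, radial in $z_0$, and zero at $z_0=0$. Its Laplacian in $z_0$ at $z_0=0$ is $-\int_{\partial B_r}\partial_\nu|x|^{-p}>0$. Hence $\psi\geq c|z_0|^2$ and $|\partial_{t_0}\psi|\leq C|z_0|$. With $\ul z':=(0,z_1,\dots,z_N)$, we also have
\begin{equation}\label{T}
|\partial_{z_0}T|\leq C\eps^{s+1},\qquad|\partial_{\ul t}T|\leq C\eps^s,\qquad T(\ul t,\ul z')=\eps^s\FF_{\ul t}(\eps\ul z')+O(\eps^{s+2}).
\end{equation}

We combine \eqref{reduce} with three competitors. First, $e_Z(M)\leq\mathcal B(\ul t,\ul z')$ and $\delta\to0$ give
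\[
\delta^2+Z|z_0|^2\leq C\eps^{s+2}\delta+C\eps^{s+1}|z_0|.
\]
By Young's inequality, $|z_0|\leq C\eps^{s+1}/Z=C\eps^{p+1}$. In particular $Z|z_0|^2\leq C\eps^{s+2}$. Second, $e_Z(M)\leq\mathcal B(\ul t,\ul z)$ now gives $\delta\leq C\eps^{s+2}$ and $e_Z(M)=\mathcal B(\ul t,\ul z)+O(\eps^{2s+4})$. Third, $e_Z(M)\leq\mathcal B(\ul t^*,\ul z)$ gives
\[
|\ul t-\ul t^*|^2\leq C\eps^s|\ul t-\ul t^*|+C\eps^{2s+4}.
\]
This proves \eqref{rates}, and shows that $|\ul t-\ul m|\leq CZ$. By \eqref{T},
\[
e_Z(M)\geq\Phi(Z)+\eps^s\FF_{\ul m}(\eps\ul z')-C\eps^s(Z+\eps^2),
\]
which gives the lower bound in \eqref{expansion}. For the upper bound, use $\mathcal B(\ul t^*,y/\eps)$ with $y$ a minimizer of $\FF_{\ul m}$.
\end{proof}

\section{Droplets of unequal mass}\label{sec:unequal}

In this section $d$ is large, $n:=d-1$, and $0<s\leq s_1:=3\log_2d$. Constants $c,C$ and the symbols $O(\cdot)$, $o(\cdot)$ refer to $d\to\infty$. They are uniform in $s$, and in masses ranging over a fixed compact subset of $(0,\infty)$.

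It is convenient to change units. Let $\omega:=|B_1|$ and $K_q(z):=(|z|^2/2)^{-q/2}$, and set
\[
\cE(E):=\frac{\Per(E)}{\omega}+\cK(E,E),\qquad \cK(E,F):=\frac1{\omega^2}\int_E\int_FK_s(x-y)\,dx\,dy .
\]
If $\tau^{d+1-s}=2^{s/2}/\omega$, then $\E_0(\tau E)=\tau^{d-1}\omega\,\cE(E)$. It is therefore enough to prove Theorem~\ref{thm:unequal} for $\cE$. From now on the \emph{mass} of $E$ is $|E|/\omega$, and $e(m)$ is the infimum of $\cE$ at mass $m$. The energy of a ball becomes
\[
f(m)=d\,m^{1-1/d}+\kappa_sm^{2-s/d}.
\]
By the classical formula for the distance between two points of a ball,
\[
\kappa_q:=\frac1{\omega^2}\int_{B_1}\int_{B_1}K_q(x-y)\,dx\,dy=\frac{2^{d-q/2}\,d\;\Gamma(\frac{d+1-q}2)\,\Gamma(\frac d2+1)}{(d-q)\sqrt\pi\;\Gamma(d+1-\frac q2)} .
\]
Here $\kappa_0=1$. Since $(\log\Gamma)'(x)=\log x+O(1/x)$, we have $\frac{d}{dq}\log\kappa_q=O((1+q)/d)$ for $q\leq d/2$. Hence $\kappa_q\leq C$ for $q\leq\sqrt d+2$, while $\kappa_s=1+o(1)$ and
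\begin{equation}\label{fasym}
f(m)=m\,(d-\log m+m)+o(1).
\end{equation}

Let $h(m):=e(m)-dm^{1-1/d}$. By the isoperimetric inequality and scaling, $0\leq h(m)\leq\kappa_sm^{2-s/d}$, the function $e$ is increasing, and $h(m)/m^2$ is nonincreasing. Therefore, for $0\leq u\leq m$,
\begin{equation}\label{Lip}
0\leq e(m)-e(m-u)\leq\Lambda u,\qquad\Lambda=\Lambda(m):=d\,m^{-1/d}+\frac{2h(m)}m=d+O(1).
\end{equation}

The key estimate says that a minimizer can improve on the ball only by $o(1)$.

\begin{proposition}\label{prop:key}
If $e(m)$ is attained, then $e(m)\geq m\,(d-\log m+m)-o(1)$.
\end{proposition}

\begin{proof}
Let $E$ be a minimizer and $S:=\partial^*E$. Define
\[
\rho:=\frac1\omega\,\mathcal L^d|_E,\qquad\sigma:=\frac1{d\omega}\,\cH^{n}|_S,\qquad v(x):=\int K_s(x-y)\,d\rho(y).
\]
Then $\rho$ has total mass $m$, and $\sigma(S)\leq f(m)/d=m+O(1/d)$. We put the origin at the barycenter of $\sigma$.

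Since $s<d-1$, the potential $v$ is $C^1$, the hypersurface $S$ is $C^3$, and the singular set $\overline S\setminus S$ is compact of dimension at most $d-8$ \cite[Proposition 2.1 and Theorem 2.7]{BC}. As in \cite{SZ}, there are Lipschitz cutoffs $0\leq\chi_j\leq1$, compactly supported in $S$, with $\chi_j\to1$ pointwise and $\int_S|\nabla\chi_j|^2\to0$. These allow us to use test functions which do not vanish near the singular set.

Let $H$ be the sum of the principal curvatures of $S$. The Euler--Lagrange equation is $H+2v=\lambda$, where $\lambda$ is the derivative of $\cE$ with respect to mass along dilations of $E$. By \eqref{Lip}, $\lambda\leq\Lambda$. By the isoperimetric inequality, $\lambda\geq nm^{-1/d}$. Thus $\lambda=n+O(1)$.

\step{1}{Comparison estimates.}
Removing a subset of $E$ lowers $\cK$. So \eqref{Lip} implies $\Per(E)\leq\Per(E\setminus U)+\Lambda|E\cap U|$ for every measurable $U$. If $g$ is locally Lipschitz, slicing gives
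\begin{equation}\label{slice}
\cH^n(S\cap\{g>t\})\leq\cH^n(E\cap\{g=t\})+\Lambda\,|E\cap\{g>t\}|
\end{equation}
for almost every $t$. Integrating in $t$ and using $\Lambda\leq2d$, we find
\begin{equation}\label{trace}
\int g\,d\sigma\leq\int\Big(2g+\frac{|\nabla g|}d\Big)\,d\rho\qquad\text{for }g\geq0 .
\end{equation}

Next we cut $E$ by hyperplanes, as in \cite{KM,FKN}. For a unit vector $\theta$, let $V(t):=\rho(\{x\cdot\theta<t\})$. Subadditivity of $e$ gives, for almost every $t$,
\begin{equation}\label{cut0}
\cK\big(E\cap\{x\cdot\theta<t\},\,E\cap\{x\cdot\theta>t\}\big)\leq V'(t).
\end{equation}

Let $x$ be a density point of $E$ and $u(r):=\rho(B_r(x))$. By \eqref{slice} and the isoperimetric inequality, $d\,u^{1-1/d}\leq2u'+\Lambda u$. This is a linear differential inequality for $u^{1/d}$, and it yields
\[
u(r)^{1/d}\geq\frac d\Lambda\big(1-e^{-\Lambda r/(2d)}\big).
\]
Hence $u(4\log d)\geq(d/\Lambda)^d(1-1/d)^d\geq c$. By a packing argument, $E$ is covered by $C$ balls of radius $8\log d$. By \eqref{cut0}, no empty slab separates $E$. Therefore
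\[
\diam E\leq L:=C\log d ,
\]
so $|x|\leq L$ on $E$ and on $S$. Now \eqref{cut0} gives
\begin{equation}\label{cut}
V(m-V)\leq L^s\,V'\quad\text{a.e.},\qquad L^s\leq e^{(\log d)^2}.
\end{equation}

\step{2}{Moments of the kernel.}
Riesz's rearrangement inequality gives
\[
\iint K_q(x-y)\,d\rho\,d\rho\leq\kappa_qm^{2-q/d}\leq C\qquad\text{for }0<q\leq\sqrt d+2 .
\]
Note that $|\nabla K_q|\leq qK_{q+1}$. Applying \eqref{trace} to truncations of $K_q$, first in one variable and then in the other, we obtain
\begin{equation}\label{moments}
\iint K_q(x-y)\,d\sigma\,d\rho+\iint K_q(x-y)\,d\sigma\,d\sigma\leq C\qquad\text{for }0<q\leq\sqrt d .
\end{equation}
In particular $\int v\,d\sigma\leq C$ and $\int|\nabla v|\,d\sigma\leq Cs$.

Let $j=\lfloor d^{1/3}\rfloor$. Since $K_s^j=K_{js}$ and $js\leq\sqrt d$, H\"older's inequality gives $\int v^j\,d\sigma\leq Cm^{j-1}$. We have $H^2\leq\lambda^2$ where $v\leq\lambda$, and $H^2\leq4v^2$ elsewhere. Thus
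\begin{equation}\label{Htail}
\int(H^2-\lambda^2)_+\,d\sigma\leq C\lambda^{2-j}m^{j-1}\leq e^{-d^{1/3}}.
\end{equation}

\step{3}{A Poincar\'e inequality on small subsets of $S$.}
Brendle's inequality \cite{Br} states that, on a closed $n$-dimensional submanifold of a Euclidean space, every smooth $g>0$ satisfies
\[
\int g\Big(\log g+n+\frac n2\log4\pi\Big)-\int\frac{|\nabla g|^2}g-\int g|H|^2\leq\Big(\int g\Big)\log\int g .
\]
It also holds on $S$, and on its dilates, for $g=\varphi^2$ with $\varphi$ Lipschitz. To see this, use the cutoffs $\chi_j$ and the boundedness of $H$ to reduce to compactly supported $\varphi$. Approximate in $C^2$ a compact piece of $S$ around the support by a smooth hypersurface with boundary. Finally, double this piece in $\R^{d+1}$ to obtain a closed submanifold, and approximate $g$ by positive smooth functions.

Apply the inequality on $\sqrt{2n}\,S$. By Jensen's inequality,
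\[
\int g\log\frac{g}{\int g}\geq-\log\cH^n(\{g>0\})\int g .
\]
After scaling back, this gives
\begin{multline*}
\Big(n+\frac n2\log\frac{2\pi}n-\log(d\omega)-\log\sigma(\{\varphi\neq0\})\Big)\int\varphi^2\,d\sigma\\
\leq\frac1{2n}\int\big(4|\nabla\varphi|^2+H^2\varphi^2\big)\,d\sigma .
\end{multline*}
By Stirling's formula, $d\omega\leq C(2\pi e/n)^{n/2}$. Also $\lambda^2/(2n)=n/2+O(1)$. The terms of order $n$ therefore cancel. In view of \eqref{Htail}, there is $\eta>0$, independent of $d$, such that
\begin{equation}\label{FK}
\int\varphi^2\,d\sigma\leq\frac1d\int|\nabla\varphi|^2\,d\sigma+e^{-d^{1/3}}\qquad\text{if }|\varphi|\leq1,\quad\sigma(\{\varphi\neq0\})\leq\eta .
\end{equation}

\step{4}{Concentration in every direction.}
Fix a unit vector $\theta$ and an interval $J$ of length $d^{-1/4}$. Dividing $J$ into $\lceil\sigma(S)/\eta\rceil$ equal parts, we find an open interval $J_0\subset J$ of length at least $cd^{-1/4}$ with $\sigma(\{x\cdot\theta\in J_0\})\leq\eta$. Let $J_i$ be obtained from $J_0$ by removing a length $id^{-1/2}$ at each end, and put $b_i:=\sigma(\{x\cdot\theta\in J_i\})$.

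Apply \eqref{FK} to the piecewise affine function of $x\cdot\theta$ which equals $1$ on $J_{i+1}$ and $0$ outside $J_i$. Its slope is $\sqrt d$, so
\[
b_{i+1}\leq b_i-b_{i+1}+e^{-d^{1/3}},\qquad\text{whence}\qquad b_i\leq2^{-i}\eta+e^{-d^{1/3}}.
\]
Thus the slab $\Pi$ over the middle third of $J_0$ has $\sigma(\Pi)\leq e^{-cd^{1/4}}$.

Take a unit vector $\theta'\perp\theta$. The divergence theorem for the field $(x\cdot\theta')\theta'$ on $E\cap\Pi$ gives $\rho(\Pi)\leq dL\,\sigma(\Pi)$. So, with a smaller $c$, we have $V'\leq e^{-cd^{1/4}}$ on a subset of $J$ of positive measure. By \eqref{cut}, and decreasing $c$ again, some $t\in J$ satisfies $V(t)(m-V(t))\leq e^{-cd^{1/4}}$.

Let $V(t_\theta)=m/2$, and apply this to the two intervals of length $d^{-1/4}$ with endpoint $t_\theta$. We obtain
\[
\rho\big(\{|x\cdot\theta-t_\theta|>d^{-1/4}\}\big)\leq Ce^{-cd^{1/4}}.
\]
By the choice of origin and \eqref{trace},
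\[
\int(x\cdot\theta)^2\,d\sigma\leq\int(x\cdot\theta-t_\theta)^2\,d\sigma\leq Cd^{-1/2}.
\]
Since $\theta$ is arbitrary, $\iint(x\cdot y)^2\,d\sigma\,d\sigma\leq CL^2d^{-1/2}$. The Cauchy--Schwarz inequality and \eqref{moments} with $q=2s$ now give
\begin{equation}\label{cross}
\iint K_s(x-y)\,|x\cdot y|\,d\sigma(x)\,d\sigma(y)\leq CLd^{-1/4}.
\end{equation}

\step{5}{The second variation.}
Let $A$ be the second fundamental form of $S$ and $\nu$ its outer normal. By the second variation formula (see \cite{BC}), minimality implies
\begin{multline}\label{second}
\int\big(|\nabla_S\varphi|^2-|A|^2\varphi^2+2(\partial_\nu v)\varphi^2\big)\,d\sigma\\
+2d\iint K_s(x-y)\varphi(x)\varphi(y)\,d\sigma\,d\sigma\geq0
\end{multline}
for compactly supported Lipschitz $\varphi$ on $S$ with $\int\varphi\,d\sigma=0$. Take $\varphi=\chi_j(x_i-c_j)$, where the constants $c_j\to0$ make the mean vanish. Letting $j\to\infty$, with Fatou's lemma for the term containing $|A|^2$, shows that \eqref{second} holds for each coordinate $x_i$.

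Sum over $i$, and use $\sum_i|\nabla_Sx_i|^2=n$, Step 2 and \eqref{cross}. This yields
\[
\int|A|^2|x|^2\,d\sigma\leq n\,\sigma(S)+CsL^2+CLd^{3/4}.
\]
On the other hand, $|A|^2\geq(\lambda-2v)^2/n\geq n-C-Cv$. Therefore
\[
\int|x|^2\,d\sigma\leq m+CLd^{-1/4}.
\]

\step{6}{Conclusion.}
The divergence theorem for the field $|x|x$ gives $\int|x|\,d\rho\leq\int|x|^2\,d\sigma$. Also $\int(1-|x|)_+\,d\rho\leq1/(d+1)$. Hence $\int(|x|-1)_+\,d\rho\leq CLd^{-1/4}$. Since $|x|^2\leq1+(L+1)(|x|-1)_+$ on $E$, it follows that
\[
\frac1{m^2}\iint\frac{|x-y|^2}2\,d\rho\,d\rho\leq\frac1m\int|x|^2\,d\rho\leq1+CL^2d^{-1/4}.
\]
By Jensen's inequality,
\[
\cK(E,E)\geq m^2\big(1+CL^2d^{-1/4}\big)^{-s/2}=m^2-o(1).
\]
Finally, $\Per(E)/\omega\geq dm^{1-1/d}\geq m(d-\log m)$.
\end{proof}

We now tune the exponent.

\begin{lemma}\label{lem:corner}
For large $d$ there is a nonempty open interval of exponents $s\in(0,s_1)$, for each of which there is a mass $m_c$ with $|m_c-1|<1/d$ such that:
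\begin{enumerate}
\item[(i)] balls are the only minimizers for $m<m_c$, and are not minimizers for $m>m_c$;
\item[(ii)] $e(m_c+u)+e(m_c-u)<2e(m_c)$ for all small $u>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be a set of mass $1$ and finite perimeter which is not a ball. Put
\[
\delta P(E):=\frac{\Per(E)}\omega-d>0,\qquad\delta K_s(E):=\kappa_s-\cK(E,E)\geq0 .
\]
The dilate of $E$ with mass $m$ has energy
\begin{equation}\label{dilate}
f(m)+m^{1-1/d}\big(\delta P(E)-m^\gamma\,\delta K_s(E)\big).
\end{equation}
Define $Q(s):=\sup_E\delta K_s(E)/\delta P(E)>0$. This is finite, because balls of small mass are minimizers \cite[Theorem 1.3]{FFMMM}. By \eqref{dilate}, assertion (i) holds with $m_c(s):=Q(s)^{-1/\gamma}$, and $e=f$ on $(0,m_c]$.

\step{1}{The function $m_c$ is continuous.}
We use convexity in the exponent, which also appears in \cite{DL}. We have
\[
K_s(z)=s\int_0^\infty\chi_{\{|z|<\sqrt2\,r\}}\,r^{-s-1}\,dr .
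\]
Hence $\delta K_s(E)/s=\int_0^\infty\Delta_E(r)\,r^{-s-1}\,dr$, where $\Delta_E$ does not depend on $s$ and is nonnegative by Riesz's rearrangement inequality. So $Q(s)/s$ is a finite supremum of convex functions on $(0,d)$, and is therefore continuous.

\step{2}{The function $m_c$ crosses $1$.}
For $s<\bar s(d)$, property \eqref{H} holds \cite[Theorem 2.11]{BC}. Lemma~\ref{lem:balls}, in the present units, then gives
\[
m_c^\gamma=\frac d{\kappa_s}\cdot\frac{2^{1/d}-1}{1-2^{s/d-1}}=2\log2+o(1)>1 .
\]

For $s=s_1$, let $t=3^{-d}$ and $E=B_R\setminus B_{1/3}$, where $R^d=1+t$. Then $\delta P(E)\leq4dt$. The mean of $|x-y|^2/2$ over $B_1\times B_{1/3}$ is at most $5/9$. By Jensen's inequality,
\[
\cK(B_R,B_{1/3})\geq\cK(B_1,B_{1/3})\geq t\,(9/5)^{s_1/2}\geq t\,d^{5/4}.
\]
Also $\cK(B_R,B_R)\leq\kappa_s+Ct$ and $\cK(B_{1/3},B_{1/3})=3^st^2\kappa_s\leq Ct$. Thus
\[
\delta K_s(E)\geq2td^{5/4}-Ct>\delta P(E),
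\]
so $m_c(s_1)<1$. By Step 1, $|m_c(s)-1|<1/d$ on a nonempty open subinterval of $(0,s_1)$. Fix $s$ in this interval.

\step{3}{The corner.}
Consider the quadratic form in \eqref{second} for the ball of mass $2$, whose radius is $r=2^{1/d}$. The $K_{s+1}$-potential of this ball is radially decreasing, so its boundary value is at most its mean over the ball. Hence $|\nabla v|\leq2s\kappa_{s+1}\leq Cs$ on the boundary. Moreover, $K_s$ is positive definite. If $\varphi\neq0$ is orthogonal to the spherical harmonics of degrees $0$ and $1$, the form is therefore at least
\[
\Big(\frac{d+1}{r^2}-Cs\Big)\int\varphi^2\,d\sigma>0 .
\]
A regular critical set whose second variation is positive modulo translations is an $L^1$-local minimizer at fixed mass \cite[Theorem 2.8]{BC}. So the ball of mass $2$ is such a local minimizer.

By \eqref{dilate}, every $E$ sufficiently close in $L^1$ to a unit ball thus satisfies $\delta K_s(E)/\delta P(E)\leq2^{-\gamma}<Q(s)$. A maximizing sequence $E_j$ for $Q(s)$ therefore stays away from balls. By \cite{FMP}, $\delta P(E_j)\geq c_0$ for large $j$, where $c_0>0$ may depend on $d$ and $s$. Inserting $E_j$ in \eqref{dilate} and passing to the limit gives
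\[
e(m)\leq f(m)-c_0\,m^{1-1/d}\big((m/m_c)^\gamma-1\big)\qquad\text{for }m>m_c .
\]
The subtracted term is of first order in $m-m_c$. Since $f$ is smooth and $e=f$ on $(0,m_c]$, assertion (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unequal}]
Fix $k\geq2$, and take $s$ and $m_c$ from Lemma~\ref{lem:corner}. Let $|M-k|<2k/d$, and consider any generalized minimizer of mass $M$, with masses $m^i$. Subadditivity gives $e(M)=e(m^i)+e(M-m^i)$. By \eqref{Lip},
\[
d\,(m^i)^{1-1/d}\leq e(m^i)\leq\Lambda(M)\,m^i .
\]
Hence $m^i\geq(d/\Lambda(M))^d\geq c$, with $c$ depending only on $k$. The number of components is therefore bounded, and Proposition~\ref{prop:key} applies uniformly to all of them. Together with \eqref{fasym}, it gives
\[
\sum_im^i(d-\log m^i+m^i)-o(1)\leq e(M)\leq kf(M/k)=M(d+1)+o(1).
\]
In other words,
\[
\sum_im^i\,(m^i-1-\log m^i)\leq o(1).
\]
The function $t-1-\log t$ is positive except at $t=1$, so $m^i=1+o(1)$ for every $i$. For $d\geq d_k$ there are thus exactly $k$ components.

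Now fix $d\geq d_k$ and $s$. We claim that, for $M$ close enough to $km_c$, every generalized minimizer satisfies
\begin{equation}\label{straddle}
\min_im^i<m_c<\max_im^i .
\end{equation}
Otherwise there are generalized minimizers with total masses tending to $km_c$, whose $k$ masses are all at most $m_c$ or all at least $m_c$. All these masses then converge to $m_c$. Since $e$ is continuous by \eqref{Lip}, we get $e(km_c)=ke(m_c)$. But subadditivity and Lemma~\ref{lem:corner}(ii) give, for small $u>0$,
\[
e(km_c)\leq(k-2)\,e(m_c)+e(m_c+u)+e(m_c-u)<k\,e(m_c).
\]
This contradiction proves \eqref{straddle}. By Lemma~\ref{lem:corner}(i), the lightest component is a ball and the heaviest is not. The last assertion of the theorem follows from Theorem~\ref{thm:limit}(ii).
\end{proof}

\end{document}
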